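\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bE}{{\mathbf E}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\LJ}{LJ}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\mb}{mb}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
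\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Lifting to $\GL(n)$ over a division algebra and an explicit construction of CAP representations of every level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra over a number field. We give an explicit lifting from Maass cusp forms on $\GL(n)$ of any level to cusp forms on $\GL(n)$ over $D$, under a necessary condition which is automatic for definite quaternion algebras. The Fourier coefficients of the lift are obtained by counting interlacing chains of lattices in $D$. The lifting is linear, injective and Hecke-equivariant, and it preserves the level. The lifts of eigenforms generate CAP representations, and in each of these we find a form of the smallest possible level. If $D$ has prime degree, every CAP representation arises in this way.
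\end{abstract}

\section{Introduction}
A cuspidal representation of $\GL(n)$ is expected to be tempered at every place. For the inner forms of $\GL(n)$ this version of the Ramanujan conjecture is false. Counterexamples are given by CAP representations (cf.~\cite{PS}, \cite{MNP}). These are the cuspidal representations which agree at almost all places with a constituent of a representation of the split group induced from cuspidal data on a proper parabolic subgroup. Their existence follows from the Jacquet--Langlands correspondence of Badulescu and Renard \cite{Ba2}, \cite{BR}; see also Grobner \cite{Gr}. The trace formula does not, however, tell us what the cusp forms look like.

Muto, Narita and Pitale \cite{MNP} wrote down such forms on $\GL(2)$ over the quaternion algebra of discriminant two. They gave a linear formula for the Fourier coefficients in terms of those of a Maass cusp form of level two, and proved that the lift is non-zero and CAP. Wagh \cite{Wa} described the image. Narita, Pitale and Wagh \cite{NPW} used a theta lift to ${\rm O}(1,5)$ to treat every definite quaternion algebra over $\Q$, the level being its discriminant. These works concern $\GL(2)$, quaternion algebras and square-free levels, and they rely on the relation of the group to hyperbolic $5$-space. In this paper the rank, the division algebra, the base field and the level are arbitrary.

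We now describe the lifting. Let $k$ be a number field, $D$ a central division algebra over $k$ of degree $d\ge2$, $\cO$ a maximal order, and $n\ge2$. A \emph{chain} is a sequence $L=(L_1\subset\dots\subset L_n)$ of right $\cO$-lattices in $D$. We write $L\prec L'$ if
\[
L_i\subset L'_i\subset L_{i+1}\quad(i<n),\qquad L'_n=L_n .
\]
The same definitions apply over $\cO_v$ for a finite place $v$. There we let $\len(L'/L)$ be the sum of the lengths of the $\cO_v$-modules $L_i'/L_i$, and put
\begin{equation}\label{S}
S_L(x_1,\dots,x_r):=\sum_{L=L^r\prec\dots\prec L^0=(L_n,\dots,L_n)}\ \prod_{j=1}^r x_j^{\len(L^{j-1}/L^j)} .
\end{equation}
This turns out to be symmetric. Hence $S_L=\sum_\mu K_{L,\mu}s_\mu$, with Schur functions $s_\mu$ and integers $K_{L,\mu}$ independent of $r$.

Let $f$ be a Maass cusp form on $\GL_n(\A)$ of level $\fc$ and central character $\omega$, with Fourier coefficients $c_f(\fm_1,\dots,\fm_{n-1})$ (see Section \ref{forms}). For a chain $L$ we define
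\begin{equation}\label{Af}
A_f(L):=\sum_{(\mu_v)}\Big(\prod_vK_{L_v,\mu_v}\Big)\,\omega(\fm_n)\,c_f(\fm_1,\dots,\fm_{n-1}).
\end{equation}
In this finite sum $\mu_v$ runs over partitions with at most $n$ parts, $\fm_i=\prod_v\fp_v^{\mu_{v,i}-\mu_{v,i+1}}$, and $\omega(\fm_n)=0$ unless $\fm_n$ is prime to $\fc$.

We call a cuspidal representation $\sigma$ of $\GL_n(\A)$ \emph{primitive} if no Speh representation $\Speh(\sigma,j)$ with $1\le j<d$ transfers to a general linear group over $D$. Our first result is the following.

\begin{thm}\label{main1}
Let $f$ be a Maass cusp form of level $\fc$ lying in the sum of the primitive cuspidal representations. There is a unique cusp form $F_f$ on $\GL_n(D_\A)$ with Fourier coefficients $A_f(L)$. It has level $\fc\cO$. The map $f\mapsto F_f$ is linear and injective, and it takes the forms in $\sigma$ into one irreducible cuspidal representation $\pi(\sigma)$.
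\end{thm}

The form $f$ need not be new or an eigenform. The hypothesis holds for every $f$ if $\fc$ is prime to the discriminant of $D$, if $n$ is prime to $d$, or if $D$ is a quaternion algebra ramified at a real place. It cannot be dropped: when $\sigma$ is not primitive, no cusp form on $\GL_n(D_\A)$ has the Hecke eigenvalues of $\Speh(\sigma,d)$.

For an eigenform the level can often be lowered, as happens in \cite{MNP}. Let $v$ be finite, $q$ the order of its residue field, $e$ the index of $D_v$, and $\fP_v$ the maximal two-sided ideal of $\cO_v$. Write $\sigma_v$ as a product of essentially square integrable representations. Let $\St(\chi_i,\ell_i)$, $1\le i\le r$, be the factors which are twists of the Steinberg representation of $\GL_{\ell_i}$ by an unramified character $\chi_i$. With $\alpha_i=\chi_i(\fp_v)q^{(1-\ell_i)/2}$ we have $L(s,\sigma_v)=\prod_i(1-\alpha_iq^{-s})^{-1}$. If $a$ is the conductor exponent of $\sigma_v$, then $\sw:=a+r-n\ge0$ is its Swan conductor. We define a multiset and an integer by
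\begin{equation}\label{beta}
\beta_v:=\{\alpha_iq^j\mid 1\le i\le r,\ 0\le j<\min(\ell_i,e)\},\qquad c_v:=e\cdot\sw+n-|\beta_v| .
\end{equation}

\begin{thm}\label{main2}
Let $\sigma$ be a primitive cuspidal representation of $\GL_n(\A)$, of any conductor and any archimedean type.
\begin{enumerate}
\item The representation $\pi(\sigma)$ contains a cusp form $F_\sigma\ne0$ of level $\prod_v\fP_v^{c_v}$ with Fourier coefficients $\prod_vS_{L_v}(\beta_v)$. If a non-zero form in $\pi(\sigma)$ has level $\mathfrak a$, then $\prod_v\fP_v^{c_v}$ divides $\mathfrak a$.
\item The representation $\pi(\sigma)$ is CAP, and is non-tempered at every place where $D$ splits.
\item If $d$ is prime, every CAP representation of $\GL_n(D_\A)$ is $\pi(\sigma)$ for a unique primitive $\sigma$.
\end{enumerate}
\end{thm}

For prime $d$ this gives a basis of the everywhere spherical CAP forms (Theorem \ref{levelone}). For composite $d$, the CAP representations coming from $\Speh(\rho,j)$ with $1<j<d$ are not covered. For Maass forms the archimedean Whittaker function is characterized by uniqueness, but we do not evaluate it in closed form.

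We take the existence of $\pi(\sigma)$ from \cite{BR} and the uniqueness of its $p$-adic Whittaker models from Cai \cite{Ca}. What has to be shown is that the functions \eqref{S} belong to these models and have the asserted level. The unramified split places are the easy ones; for related formulas see Sakellaridis \cite{Sak}, Zelingher \cite{Ze} and \cite{Un}. An archimedean analogue of \eqref{S} appears in O'Connell \cite{OC}. For $d=1$ our local results reduce to those of \cite{JPSS}, \cite{Mat} and \cite{Miy}. At split places the minimal level was determined by Atobe, Kondo and Yasuda \cite{AKY}; our proof is independent and also gives the Whittaker function. We borrow three tools: Godement sections as in Jacquet \cite{Ja}, Godement--Jacquet test functions for newforms as in Humphries \cite{Hu}, and the exchange of roots used for Speh representations in \cite{CFGK} and by Lapid and Mao \cite{LM}.

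The paper is arranged as follows. Section 2 fixes notation and states the results we quote. Section 3 expresses \eqref{S} through Hecke operators. Section 4 places the resulting functions in the local Whittaker models, and Section 5 finds their level. The lifting is constructed in Section 6. Section 7 treats the CAP property and gives examples.

\section{Basic notations}
\subsection{Groups}
We embed $G_j=\GL_j(D)$ in $G=G_n$ as the upper left corner. Let $B=TN$ be the upper triangular subgroup of $G$, $\delta_B$ its modulus character, and $\be_j$ the row $(0,\dots,0,1)$ of length $j$. Put
\[
P_j:=\{g\in G_j\mid\be_jg=\be_j\}=G_{j-1}V_j,
\]
where $V_j\simeq D^{j-1}$ is the group of last columns. We write $P=P_n$, $\iota(h)=\diag(h,\dots,h)$, $Q=P\,\iota(D^\times)$ and $\nu=|\Nrd|$. The standard character $\psi$ of $\A/k$ gives a character of $N$ by
\begin{equation}\label{psi}
\psi(u):=\psi(\Trd(u_{12}+\dots+u_{n-1,n})).
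\end{equation}
Let $\fd^{-1}$ be the dual of $\cO$ under ${\rm Tr}_{k/\Q}\circ\Trd$. We use the maximal order
\[
R=R_n:=\{x\in M_n(D)\mid x_{ij}\in\fd^{\,i-j}\},
\]
which is locally conjugate to $M_n(\cO)$ by a diagonal matrix. Put $K=\prod_{v<\infty}R_v^\times$ and $K_j=K\cap G_j$. For a two-sided ideal $\mathfrak a$ of $\cO$, a vector has \emph{level} $\mathfrak a$ if it is fixed by
\[
K(\mathfrak a):=\{x\in K\mid\be_n(x-1)\in\be_nR\mathfrak a\}.
\]
We use the same notation for $D=k$, and locally for any central simple algebra $\cD$ over $k_v$. Normalized parabolic induction is denoted by $\times$. Cuspidal automorphic representations are assumed unitary.

\subsection{The Jacquet--Langlands correspondence}
An irreducible generic unitary representation $\sigma$ of $\GL_n(k_v)$ is a product of essentially square integrable representations with exponents in $(-\frac12,\frac12)$. Let $\Speh(\sigma,j)$ be the unique irreducible subrepresentation of $\sigma\nu^{(1-j)/2}\times\dots\times\sigma\nu^{(j-1)/2}$. For cuspidal automorphic $\sigma$ these are the components of a discrete automorphic representation $\Speh(\sigma,j)$. A \emph{Whittaker functional} is an $(N,\psi)$-equivariant functional, continuous in the archimedean case. We use the following results.

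\begin{itemize}
\item[(A)] (\cite{Ba1}, \cite{Ba2}, \cite{BR}) Let $\cD$ have degree $d$ over $k_v$. The transfer $\LJ$ from the Grothendieck group of $\GL_{nd}(k_v)$ to that of $\GL_n(\cD)$ commutes with induction, twists and contragredients. It preserves central characters and sends $\chi\circ\det$ to $\pm\chi\circ\Nrd$. We have $\LJ(\Speh(\sigma,d))=\pm\pi(\sigma,\cD)$ with $\pi(\sigma,\cD)$ irreducible and unitary. For finite $v$, $\LJ$ commutes with Jacquet functors, and $\pi(\sigma,\cD)$ and $\Speh(\sigma,d)$ have the same Godement--Jacquet $\gamma$-factor up to sign.
\item[(B)] (\cite[Theorem 18.1, Proposition 18.2]{BR}) The discrete spectrum of $\GL_n(D_\A)$ has multiplicity one and injects into that of $\GL_{nd}(\A)$, compatibly with (A). For each cuspidal $\rho$ there is a divisor $s_\rho$ of $d$ such that $\Speh(\rho,j)$ has non-zero transfer at all places if and only if $s_\rho\mid j$. The cuspidal representations over $D$ are exactly the transfers of the $\Speh(\rho,s_\rho)$.
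\item[(C)] (\cite[Theorem 1.1]{Ca}) For finite $v$, the space of Whittaker functionals on $\pi(\sigma,\cD)$ has dimension one.
\end{itemize}

Thus $\sigma$ is primitive if and only if $s_\sigma=d$, and exactly in this case
\[
\pi(\sigma):=\otimes'_v\pi(\sigma_v,D_v)
\]
is cuspidal. We always have $d\mid ns_\sigma$. If $\sigma_v$ is induced from characters, then the index of $D_v$ divides $s_\sigma$. Since $d$ is the least common multiple of the local indices, this justifies the remarks after Theorem \ref{main1}.

\begin{lem}\label{unique}
Let $v$ be any place and let $\chi_1,\dots,\chi_n$ be characters of $\cD^\times$. The space of Whittaker functionals on $\chi_1\times\dots\times\chi_n$ has dimension at most one, and exactly one if $v$ is finite. Each such functional transforms under $\iota(h)$ by $\prod_i\chi_i(h)$.
\end{lem}
\begin{proof}
Let $\mathfrak b,\mathfrak u$ be the Lie algebras of $B,N$, and $\mathfrak b',\mathfrak u'$ their conjugates by $g^{-1}$. Suppose that $\psi$ is trivial on $N\cap g^{-1}Bg$. The matrix $Y$ with ones on the subdiagonal then lies in $(\mathfrak u\cap\mathfrak b')^\perp=\mathfrak b+\mathfrak u'$. So $\mathfrak u'$ contains an element $x\in Y+\mathfrak b$. If $(E_i)$, $(E_i')$ are the flags of $\mathfrak b$, $\mathfrak b'$, then $x^i$ is injective on $E_{n-i}$ and zero on $E'_i$. Hence the flags are opposite. It follows that $\psi$ is non-trivial on the stabilizer of every point of $B\backslash G$ outside the open $N$-orbit.

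No non-zero equivariant distribution is supported outside that orbit. For finite $v$ this follows from the localization principle \cite[\S6]{BZ}. For archimedean $v$ we use transverse symbols (cf.~\cite{KV}). Near a suitable point of the support, the support lies in one $B$-orbit, along which the stabilizers $N_y$ have constant dimension. Choose $X(y)\in{\rm Lie}\,N_y$ smoothly with $d\psi(X(y))\ne0$. The top transverse symbol is killed by the bundle endomorphism $X(y)-d\psi(X(y))$. This is invertible because $X(y)$ acts nilpotently on the fibre. So the symbol vanishes, a contradiction.

On sections supported in the open orbit, the Jacquet integral over $N$ is the only Whittaker functional up to a scalar, and it transforms under $\iota(h)$ as stated. For finite $v$ it extends, by exactness of coinvariants.
\end{proof}

\subsection{Automorphic forms}\label{forms}
For a cusp form $F$ on $G(\A)$ put $W_F(g)=\int_{N(k)\backslash N(\A)}F(ug)\psi(u)^{-1}du$ and $\lambda(F)=W_F(1)$. As $G_j(k)$ is transitive on the non-zero rows in $D^j$, the argument of Piatetski-Shapiro and Shalika \cite{Sh} gives
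\begin{equation}\label{expansion}
F(g)=\sum_{\gamma\in N(k)\backslash P(k)}W_F(\gamma g).
\end{equation}

\begin{lem}\label{kirillov}
Let $\sigma$ be cuspidal with central character $\omega$.
\begin{enumerate}
\item If $\sigma$ is primitive, then on $\pi(\sigma)$ we have $\lambda=\lambda_\infty\otimes\bigotimes_{v<\infty}\lambda_v\ne0$, and $\lambda$ transforms under $\iota(h)$, $h\in D_\A^\times$, by $\omega(\Nrd h)$.
\item Let $v$ be finite and let $\cD$ be any central simple algebra over $k_v$. A vector of $\pi(\sigma_v,\cD)$ is determined by the restriction of its Whittaker function to $G_{n-1}$. The same holds for Whittaker functions with respect to the lower triangular unipotent group.
\end{enumerate}
\end{lem}
\begin{proof}
Non-vanishing and factorization follow from \eqref{expansion} and (C). The function $h\mapsto W_F(\iota(h))\omega(\Nrd h)^{-1}$ is left invariant under $D^\times$, and under $D_v^\times$ for almost all $v$ by Lemma \ref{unique}. By weak approximation it is constant.

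For part 2 choose a global algebra $D$ of the same degree $d$ with $D_v=\cD$, having index $d$ at another finite place where $\sigma$ is unramified. Then $D$ is a division algebra and $\sigma$ is primitive for it. Suppose that the Whittaker function of $\xi$ vanishes on $G_{n-1}(k_v)$, hence on $P(k_v)$. By \eqref{expansion}, any factorizable $F$ with component $\xi$ vanishes on the adeles $G(\A^v)$ away from $v$. Since $G(k)G(\A^v)$ is dense, $\xi=0$. The last assertion follows in the same way from the expansion along the first row, conjugated by the long Weyl element.
\end{proof}

Fix $\omega$ and a non-zero Whittaker function $W_\infty$ on $G(k_\infty)$. We say that $F$ has \emph{Fourier coefficients} $A(L)$ if
\begin{equation}\label{coeff}
W_F(utxg_\infty)=\psi(u)\,\omega(\Nrd t_n)\,\delta_B(t)^{1/2}A(t_1\cO,\dots,t_n\cO)\,W_\infty(g_\infty)
\end{equation}
for $u\in N(\A_f)$, $t\in T(\A_f)$ and $x\in K_{n-1}$. Here $t_i\cO$ is the lattice with completions $t_{i,v}\cO_v$, and $A$ is zero on sequences which are not chains. Formulas \eqref{expansion} and \eqref{coeff} give $F$ on $Q(\A_f)G(k_\infty)$. This determines $F$, by weak approximation and the Iwasawa decomposition.

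For each archimedean $v$ fix an irreducible unitary representation $\sigma_v=\nu^{s_1}\times\dots\times\nu^{s_n}$, which we allow to be twisted by the sign character if $v$ is real. A \emph{Maass cusp form} is a cusp form on $\GL_n(\A)$ of this archimedean type, fixed by the identity component of the maximal compact subgroup at infinity. Its coefficients are $c_f(\fm_1,\dots,\fm_{n-1})=A(L)$ with $\fm_i=L_iL_{i+1}^{-1}$, in the sense of \eqref{coeff} for $D=k$.

By (A), $\pi(\sigma_v,D_v)$ is induced from the same characters composed with $\Nrd$. For Maass forms and their lifts we let $W_\infty$ be the Whittaker function of the vector fixed by the identity component of the maximal compact subgroup. By Lemma \ref{unique} it depends, up to a scalar that we fix, only on the algebra and the archimedean type. For $n=2$ and a definite quaternion algebra over $\Q$ it is the $K$-Bessel function of \cite{MNP}. In Theorem \ref{main2}, $W_\infty(g)=\lambda_\infty(g\xi_\infty)$ for any chosen non-zero vector $\xi_\infty$.

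\section{Some lattice sums of Gelfand--Tsetlin type}
In Sections 3 to 5 the place $v$ is finite and is dropped from the notation. We write $\cD=M_m(\cD_0)$, with $\cD_0$ a division algebra of degree $e$, so that $d=me$. We take $\cO=M_m(\cO_0)$, so $\fP=\varpi\cO$ for a prime element $\varpi$ of $\cD_0$. Put $\ord g=-\log_q\nu(g)$ and $\kappa=d(n-1)/2$.

The map $g\mapsto g\Lambda$, where $\Lambda=V_n\cap K=\bigoplus_{i<n}\fd^{\,i-n}$, identifies $G_{n-1}/K_{n-1}$ with the set of right $\cO$-lattices in $\cD^{n-1}$. Write a lattice as $M=g_M\Lambda$. Let $\mb(M)$ be the M\"obius function of the interval $[\Lambda,M]$ of lattices. The series
\[
\bH(x):=\sum_{M\supset\Lambda}(xq^{-\kappa})^{\len(M/\Lambda)}g_M,\qquad
\bE(x):=\sum_{M\supset\Lambda}\mb(M)(xq^{-\kappa})^{\len(M/\Lambda)}g_M
\]
are mutually inverse. Their coefficients lie in the Hecke algebra of $(G_{n-1},K_{n-1})$, which is commutative \cite{Sat}. We have $\mb(M)\ne0$ exactly when $M/\Lambda$ is semisimple, that is, $M\subset\varpi^{-1}\Lambda$. So $\bE(x)$ is a polynomial of degree $(n-1)m$. We write formally
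\[
\bE(x)=\prod_{j=1}^{(n-1)m}(1-xz_j),
\]
so that symmetric polynomials in the $z_j$ are Hecke operators.

Let $W$ be a function on $P$ which is left $(N,\psi)$-equivariant and right $K_{n-1}$-invariant. It is determined by its values at $t=\diag(t_1,\dots,t_{n-1},1)$, and $W(t)=0$ unless $t_1\cO\subset\dots\subset t_{n-1}\cO$. Moreover
\begin{equation}\label{V}
W(gy)=\psi(\Trd\be_jgy)W(g)\qquad(g\in G_j,\ y\in V_{j+1},\ j<n),
\end{equation}
as for any $(N,\psi)$-equivariant function. Hence $\ord$ is bounded below on the support of $W$ if $W$ is a smooth vector. Also $W$ is $P\cap K$-invariant if and only if it is supported on the $t$ for which $L(t):=(t_1\cO,\dots,t_{n-1}\cO,\cO)$ is a chain. Symmetric power series in the $z_j$ act by right translation on the functions with $\ord$ bounded below on their support, each value being a finite sum.

Let $W_\emptyset$ be the function supported on $NK_{n-1}$ with $W_\emptyset(1)=1$. For a finite multiset $\beta$ of complex numbers put
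\[
W_\beta=W_\beta^{(n)}:=\prod_{x\in\beta}\bH(x)\,W_\emptyset .
\]

\begin{prop}\label{GT}
We have $W_\beta(t)=\delta_B(t)^{1/2}S_{L(t)}(\beta)$ if $L(t)$ is a chain, and $W_\beta(t)=0$ otherwise. In particular $S_L$ is symmetric, and
\begin{equation}\label{schur}
(s_\mu(z)W_\emptyset)(t)=\delta_B(t)^{1/2}K_{L(t),\mu}.
\end{equation}
\end{prop}
\begin{proof}
Let $W(t)=\delta_B(t)^{1/2}A(L(t))$ with $A$ supported on chains. We compute $(\bH(x)W)(t)$, which is a sum over the lattices containing $t\Lambda$. Write such a lattice as $ut'\Lambda$, with $u\in N\cap G_{n-1}$ taken modulo the stabilizer of $t'\Lambda$. Put $L=L(t)$ and $L'=L(t')$. The inclusion $t\Lambda\subset ut'\Lambda$ means
\[
L_i\subset L_i',\qquad (u^{-1})_{ij}\in t_i'\,\fd^{\,i-j}t_j^{-1}\quad(i<j<n).
\]
The sum of $\psi(u)$ over these $u$ vanishes unless $\psi\circ\Trd$ is trivial on each $t_i'\fd^{-1}t_{i+1}^{-1}$. This says that $L_i'\subset L_{i+1}$ for $i<n-1$. The condition $L'_{n-1}\subset L_n$ comes from the support of $A$.

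If $L\prec L'$, the sum is the number of cosets. This is $\prod_jq^{d(j-1)l_j}$, where $l_j=\len(L_j'/L_j)$. On the other hand $\delta_B(t't^{-1})^{1/2}=\prod_jq^{d(n+1-2j)l_j/2}$. The product of these two numbers is $q^{\kappa\len(L'/L)}$. Therefore
\[
(\bH(x)W)(t)=\delta_B(t)^{1/2}\sum_{L\prec L'}x^{\len(L'/L)}A(L'),
\]
and the first assertion follows by induction. As $S_L$ is unchanged when $L$ is multiplied on the left by an element of $\cD^\times$, the symmetry holds for all chains. Formula \eqref{schur} follows from Cauchy's identity.
\end{proof}

We record four consequences.
\begin{itemize}
\item[(a)] For $b<n$, the restriction of $W_\beta^{(n)}$ to $G_b$ is $\nu^{(n-b-1)d/2}W_\beta^{(b+1)}$.
\item[(b)] If $|\beta|<b<n$, this restriction is supported on $P_bK_b$. Indeed, in \eqref{S} we have $L^j_i=L_n$ for $i>j$.
\item[(c)] If $|\beta|=b$ and $L_b\subset\cO$, then
\[
S_{(L_1,\dots,L_b,\cO)}(\beta)=\Big(\prod_{x\in\beta}x\Big)^{\len(\cO/L_b)}S_{(L_1,\dots,L_b)}(\beta).
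\]
Both sides are sums over the same lattices $L_i^j\subset L_b$ with $i\le j<b$, and the exponents of each variable differ by $\len(\cO/L_b)$.
\item[(d)] If $L_n/L_1$ is uniserial, then $S_L=s_\mu$ with $\mu_i=\len(L_n/L_i)$. In this case \eqref{S} is the usual sum over Gelfand--Tsetlin patterns.
\end{itemize}

\section{Whittaker functions at the finite places}
Let $\sigma$ be a local component of a cuspidal representation, and put $\pi=\pi(\sigma,\cD)$. We extend this notation to unramified twists of unitary representations in the obvious way.

\subsection{Two Jacquet modules}
\begin{lem}\label{jacquet}
\begin{enumerate}
\item The representation $\pi(\St(\chi,\ell),\cD)$ is a quotient of the product $\chi\nu^{(1-\ell)/2}\times\dots\times\chi\nu^{(\ell-1)/2}$ of characters of $\cD^\times$.
\item Let $m\ge2$. Consider the Jacquet module of $\pi$ for the parabolic subgroup of $\GL_{nm}(\cD_0)$ of type $(n,n(m-1))$. It has an unramified twist of $\pi(\sigma,\cD_0)\otimes\pi(\sigma,M_{m-1}(\cD_0))$ as a direct summand.
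\end{enumerate}
\end{lem}
\begin{proof}
A Jacquet module is the direct sum of its parts with given real central exponents. Suppose that such a part for $\Speh(\sigma,d)$ transfers to $\pm\tau$ with $\tau$ irreducible. Then by (A) the corresponding part for $\pi$ is $\tau$.

1. By \cite[Theorem 7.1]{Ta}, $\Speh(\St(\chi,\ell),d)$ embeds in the product $\chi\nu^{(\ell-1)/2}\times\dots\times\chi\nu^{(1-\ell)/2}$ of characters of $\GL_d$. So the inducing character occurs in its Jacquet module of type $(d,\dots,d)$. The characters correspond to segments with initial exponents $b_1>\dots>b_\ell$. In a term of the geometric lemma, the first block receives initial parts of the segments, of lengths $a_j$ with $\sum a_j=d$. Its exponent is $\sum_j\sum_{0\le i<a_j}(b_j+i)$, which is maximal only for $a_1=d$. By induction, the inducing character is the whole part with its exponents. Thus $\pi(\St(\chi,\ell),\cD)$ embeds in the decreasing product of characters of $\cD^\times$. Apply this to $\chi^{-1}$ and take contragredients.

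2. Let $I_1$ be the product of the first $e$ twists of $\sigma$ in the definition of $\Speh(\sigma,d)$, and $I_2$ the product of the others. Then
\[
\Speh(\sigma,d)\subset\Pi_1\times\Pi_2\subset I_1\times I_2,
\]
where $\Pi_1$, $\Pi_2$ are twists of $\Speh(\sigma,e)$, $\Speh(\sigma,d-e)$. Every essentially square integrable factor of $I_1$ has a smaller exponent than every such factor of $I_2$. In a proper Jacquet module of such a factor, the first block has a larger exponent than the factor itself. Now take the Jacquet module of $I_1\times I_2$ of type $(ne,n(d-e))$. By the geometric lemma, evaluation at $1$ maps its part with the smallest exponent on the first block isomorphically onto $I_1\otimes I_2$. The corresponding part for $\Speh(\sigma,d)$ is therefore a non-zero submodule of $\Pi_1\otimes\Pi_2$, and so equals it.
\end{proof}

\subsection{Realization of the lattice sums}
Let $\tau$ be a representation of $G_b$ with a one-dimensional space of Whittaker functionals, and let $\cW(\tau)$ be its space of Whittaker functions. We say that $\beta$ \emph{occurs} in $\tau$ if $W_\beta^{(b)}$ is the restriction to $P_b$ of an element of $\cW(\tau)$. Let $\cW^+(\tau)$ be the span of the functions
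\[
g\mapsto\nu(g)^{d/2}\phi(\be_bg)W(g)\qquad(\phi\in C_c^\infty(\cD^b),\ W\in\cW(\tau))
\]
on $G_b$.

\begin{lem}\label{extend}
\begin{enumerate}
\item If $|\beta|<b$ and $\beta$ occurs in $\tau$, then $W_\beta^{(b+1)}\in\cW^+(\tau)$.
\item If $|\beta|\le j<b$ and some $W\in\cW(\tau)$ agrees with $W_\beta^{(b)}$ on $G_j$, then $\beta$ occurs in $\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be a function on $G_i$, fixed by an open normal subgroup $K^0$ of $K_i$, whose restriction to $P_i$ is $P_i\cap K$-invariant. Let $\phi$ be the characteristic function of $\be_iK^0$. The sum of $\phi(\be_igx)W(gx)$ over $x\in K_i/(P_i\cap K)K^0$ is $K_i$-invariant, is supported on $P_iK_i$, and equals $W$ on $P_i$.

With $i=b$, part 1 follows from (a) and (b). For $i<b$, the restrictions of $\cW(\tau)$ to $G_i$ are stable under multiplication by $\phi(\be_ig)$, by \eqref{V}. We obtain part 2 by applying the construction for $i=j+1,\dots,b-1$ in turn.
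\end{proof}

\begin{lem}\label{godement}
Let $\tau_1$, $\tau$ be representations of $G_{n-b}$, $G_b$. Suppose that $\tau_1$, $\tau$ and $\tau_1\times\tau$ each have a one-dimensional space of Whittaker functionals. Let $|\beta|\le b$ and $W_\beta^{(b+1)}\in\cW^+(\tau)$.
\begin{enumerate}
\item The multiset $\beta$ occurs in $\tau_1\times\tau$.
\item Let $n=b+1$, $\tau_1=\nu^s$ and $\tau=\nu^{s_1}\times\dots\times\nu^{s_b}$, with ${\rm Re}(s-s_i)>-e$ for all $i$. Then $\beta\cup\{q^{-s}\}$ occurs in $\tau_1\times\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Consider the section supported on the open cell with
\[
\varphi\left(\begin{bmatrix}0&1_{n-b}\\1_b&0\end{bmatrix}\begin{bmatrix}1_b&Y\\0&1_{n-b}\end{bmatrix}\right)=\Phi(Y)\,\xi_1\otimes\xi .
\]
By exactness of coinvariants and uniqueness, the Whittaker functional takes $\varphi$ to $W_{\xi_1}(1)W_\xi(1)\int\Phi(Y)\psi(-\Trd Y_{b1})dY$. Take $W_{\xi_1}(1)=1$. A change of variable gives
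\begin{equation}\label{cell}
W_\varphi(g)=\nu(g)^{(n-b)d/2}\phi(\be_bg)W_\xi(g)\qquad(g\in G_b).
\end{equation}
Here $\phi(y)=\int\Phi(Y)\psi(-\Trd (yY)_1)dY$ can be any element of $C_c^\infty(\cD^b)$. Now use (a) and part 2 of Lemma \ref{extend}.

2. For $\Phi\in C_c^\infty(M_{b\times n}(\cD))$ and $\xi\in\tau$, the Godement section
\[
\varphi_{\Phi,\xi}(g):=\nu(g)^{s+\kappa}\int_{G_b}\Phi(h(0,1_b)g)\,\tau(h^{-1})\xi\;\nu(h)^{s+nd/2}dh
\]
lies in $\nu^s\times\tau$. By the Iwasawa decomposition, its convergence reduces to that of the integrals $\int_{\cO}\nu(t)^{s-s_i+d}d^\times t$. These converge because ${\rm Re}(s-s_i)+d>d-e$.

Write $\Phi=\Phi_1\otimes\Phi_2$, with $\Phi_2$ a function of the last column. An element $g\in G_b$ multiplies the section by $\nu(g)^{s+\kappa}$ and replaces $\Phi_1(X)$ by $\Phi_1(Xg)$. The defining property of the M\"obius function gives $\sum_M\mb(M)1_{R_b}(Xg_M)=1_{K_b}(X)$. Therefore
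\[
\bE(q^{-s})\,\varphi_{1_{R_b}\otimes\Phi_2,\xi}=\varphi_{1_{K_b}\otimes\Phi_2,\xi}.
\]
The right side is supported on the open cell. Its Whittaker function on $G_b$ is the right $K_b$-average of \eqref{cell}, with $\phi$ the Fourier transform of $\Phi_2$. By hypothesis, a finite sum $\varphi$ of sections $\varphi_{1_{R_b}\otimes\Phi_2,\xi}$ thus satisfies $\bE(q^{-s})W_\varphi=W_\beta$ on $P$. Since $\ord$ is bounded below on the support of $W_\varphi|_P$, we may apply $\bH(q^{-s})$ to both sides.
\end{proof}

\begin{prop}\label{occur}
Every submultiset $\beta$ of the multiset $\beta_v$ in \eqref{beta} occurs in $\pi$.
\end{prop}
\begin{proof}
Let $I=\nu^{s_1}\times\dots\times\nu^{s_b}$. Let $\Sigma$ be a set of indices such that ${\rm Re}(s_i-s_j)>-e$ whenever $i\in\Sigma$ and $j>i$, and put $\beta_\Sigma=\{q^{-s_i}\mid i\in\Sigma\}$. We claim that $\beta_\Sigma$ occurs in $I$, through a $K_b$-fixed vector if $|\Sigma|=b$, and that $W^{(b+1)}_{\beta_\Sigma}\in\cW^+(I)$.

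The first assertion implies the second. For $|\Sigma|<b$ this is Lemma \ref{extend}. For $|\Sigma|=b$, let $W^\circ$ be the Whittaker function of the fixed vector. By (c) and the last assertion of Lemma \ref{unique},
\begin{equation}\label{sph}
W^{(b+1)}_{\beta_\Sigma}(g)=\nu(g)^{d/2}\,1_{\be_bR_b}(\be_bg)\,W^\circ(g).
\end{equation}
The first assertion is trivial for $b=1$. It follows in general by adding characters on the left and using Lemma \ref{godement}. If all indices lie in $\Sigma$, then \eqref{sph} shows that the $\Phi$ used at the next step is a multiple of the characteristic function of the first $b$ rows of $R_{b+1}$. The section is then $K_{b+1}$-fixed. This proves the claim.

Write $\sigma=\sigma_0\times\sigma_1$ with $\sigma_1=\prod_{i=1}^r\St(\chi_i,\ell_i)$, ordered so that $|\alpha_1|\le\dots\le|\alpha_r|$. Both $\sigma_0$ and $\sigma_1$ are unitary and generic. By (A) and Lemma \ref{jacquet}, $\pi(\sigma_1,\cD)$ is a quotient of a product $I$ of characters. This product consists of $r$ strings whose exponents increase in steps of one, and the largest exponents of the strings are non-increasing. By (C) and Lemma \ref{unique}, $\cW(I)=\cW(\pi(\sigma_1,\cD))$.

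Let $\Sigma$ consist of the last $\min(\ell_i,e)$ members of each string. Then ${\rm Re}(s_i-s_j)\ge1-e$ for $i\in\Sigma$ and $j>i$, and $\beta_\Sigma=\beta_v$. If $\sigma=\sigma_1$, the claim shows that $\beta_v$ occurs in $\pi$. If both factors are present, we apply part 1 of Lemma \ref{godement} to $\pi=\pi(\sigma_0,\cD)\times\pi(\sigma_1,\cD)$. If $\sigma=\sigma_0$, we use part 2 of Lemma \ref{extend} with $j=0$. Submultisets are obtained by applying the operators $\bE(x)$.
\end{proof}

\section{The level of the local vectors}
For $\beta\subset\beta_v$, let $\xi_\beta\in\pi$ be the vector whose Whittaker function restricts to $W_\beta$. By Lemma \ref{kirillov} it is unique and is fixed by $P\cap K$.

\begin{thm}\label{level}
The vector $\xi_\beta$ has level $\fP^{e\cdot\sw+n-|\beta|}$. No non-zero vector of $\pi$ has level $\fP^c$ with $0\le c<c_v$.
\end{thm}

Let $\bar V(c)$ be the group of matrices $\left[\begin{smallmatrix}1_{n-1}&0\\y&1\end{smallmatrix}\right]$ in $K(\fP^c)$. By elementary operations, $P\cap K$ and $\bar V(c)$ generate $K(\fP^c)$. We first treat $\xi_\emptyset$ for $m=1$, then for $m\ge2$, and finally add the parameters one at a time.

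\subsection{The Godement--Jacquet integral}
In this subsection we conjugate $R$ to $M_n(\cO)$ by a diagonal element of $P$. Let $\psi_0$ be an unramified additive character and put $X=q^{-s}$. Let $\Phi_c$ be the characteristic function of $\{x\in R\mid\be_nx\equiv\be_n\bmod\fP^c\}$, and put
\[
Z_c(s):=\int_G\Phi_c(g)\pi(g)\nu(g)^{s+(nd-1)/2}dg .
\]
By \cite[Theorem 3.3]{GJ}, $Z_c(s)/L(s,\pi)$ is a Laurent polynomial in $X$, and
\[
\gamma(s,\pi,\psi_0)Z_c(s)=\pm\int_G\hat\Phi_c(g)\pi(g^{-1})\nu(g)^{1-s+(nd-1)/2}dg .
\]
Up to a constant, $\hat\Phi_c(g)$ is $\psi_0(\Trd g_{nn})$ times the characteristic function of $Rt$, where $t=\diag(\varpi^{1-e},\dots,\varpi^{1-e},\varpi^{1-e-c})$. So the expansion at $X=\infty$ is
\begin{equation}\label{FE}
\gamma(s,\pi,\psi_0)Z_c(s)=X^{m(n(e-1)+c)}\big(C\,\pi(t^{-1})\,\mathcal G_c+O(X^{-1})\big),
\end{equation}
with $C\ne0$ and
\[
\mathcal G_c:=\int_K\psi_0(\Trd(x_{nn}\varpi^{1-e-c}))\,\pi(x^{-1})\,dx .
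\]
The factor $\gamma(s,\sigma,\psi_0)$ has degree $a+r=\sw+n$ in $X$. By (A), $\gamma(s,\pi,\psi_0)$ has degree $d(\sw+n)$.

\begin{lem}\label{minimal}
If $\xi\ne0$ has level $\fP^c$, then $c\ge c_v$.
\end{lem}
\begin{proof}
By the formulas in \cite[\S2.9, Proposition 3.7]{Ba2}, the Langlands data of $\pi(\St(\chi_i,\ell_i),\cD)$ consist of $m\min(\ell_i,e)$ unramified twists of Steinberg representations. The other factors of $\sigma$ contribute none. Thus $L(s,\pi)^{-1}$ has degree $m|\beta_v|$. The power series $Z_c(s)\xi$ has a non-zero constant term, so as a rational function it has degree at least $-m|\beta_v|$. Now \eqref{FE} gives $d(\sw+n)-m|\beta_v|\le m(n(e-1)+c)$, which is the assertion.
\end{proof}

\begin{lem}\label{division}
If $m=1$, then $\xi_\emptyset$ has level $\fP^{e\cdot\sw+n}$.
\end{lem}
\begin{proof}
The vector $\xi=\xi_\emptyset$ has level $\fP^c$ for large $c$. Assuming $c>e\cdot\sw+n$, we show that it has level $\fP^{c-1}$.

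The support of $\Phi_c$ in $G$ is $(P\cap R)K(\fP^c)$. So the coefficient of $X^j$ in $Z_c(s)\xi$ is a multiple of $\sum\pi(p)\xi$, the sum being over $p\in(P\cap R)/(P\cap K)$ with $\ord p=j$. This vector is $P\cap K$-fixed, and its Whittaker function on $P$ is supported on $\ord=-j$. Hence it vanishes for $j>0$. Thus $Z_c(s)\xi$ is constant, and comparison of degrees in \eqref{FE} gives $\mathcal G_c\xi=0$.

Define a function on rows modulo $\fP^c$ by $\phi(\be_nx)=\pi(x^{-1})\xi$ for $x\in K$, and by zero on the non-primitive rows. For an integral column $w$ put
\[
\hat\phi(w)=\int_{\cO^n}\phi(y)\,\psi_0(\Trd(yw\varpi^{1-e-c}))\,dy .
\]
Then $\hat\phi({}^t\be_n)=0$, and $\hat\phi(xw)=\pi(x)\hat\phi(w)$ for $x\in K$. As $m=1$, the group $K$ is transitive on the integral columns which are non-zero modulo $\fP$. So $\hat\phi$ vanishes on all of them. By Fourier inversion, $\phi$ is periodic modulo $\fP^{c-1}$. Therefore $K(\fP^{c-1})$ fixes $\xi$.
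\end{proof}

\subsection{Matrix algebras}
Let $m\ge2$. Put $\varepsilon=\diag(1,0,\dots,0)\in\cD$, $\varepsilon'=1-\varepsilon$, $J=\varepsilon\cD\varepsilon'$ and $\cD_+=\{x\in\cD\mid\varepsilon'x\varepsilon=0\}$. The parabolic subgroup $\GL_n(\cD_+)$ has unipotent radical $1+M_n(J)$ and Levi factor $G'\times G''$, with $G'=\GL_n(\cD_0)$. We mark objects attached to the two factors by one or two primes. In particular $\pi'=\pi(\sigma,\cD_0)$. Put
\[
H:=G'N''(1+M_n(J)),\qquad U_n:=N'N''(1+M_n(J)),\qquad U_j:=U_n\cap G_j .
\]
Formula \eqref{psi} defines a character $\psi$ of $U_n$.

By Lemma \ref{jacquet} and (C) there is a surjective $H$-map $\pr:\pi\to\pi'$. Here $G'$ acts on $\pi'$ with an unramified twist, and $N''(1+M_n(J))$ acts by $\psi$. Then $\eta_n:=\lambda'\circ\pr$ is a non-zero $(U_n,\psi)$-equivariant functional on $\pi$.

\begin{lem}\label{exchange}
\begin{enumerate}
\item If $\eta_n(p\xi)=0$ for all $p\in P$, then $\xi=0$.
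\item The function $p\mapsto\eta_n(p\xi_\emptyset)$ on $P$ is supported on $(U_n\cap P)(P\cap K)$.
\end{enumerate}
\end{lem}
\begin{proof}
We construct functionals $\eta_j$ which are $\psi$-equivariant under $U_j\cap P_j$ and $V_{j+1},\dots,V_n$. Suppose that $\eta_j$ is given, with $j\ge2$. The twisted coinvariants of $\pi$ under $V_{j+1}\cdots V_n$ form a $P_j$-module. We regard it as the space of compactly supported sections of a $G_{j-1}$-equivariant sheaf on the dual $\cD^{j-1}$ of $V_j$, as in \cite{BZ}.

We have $U_j\cap P_j=U_{j-1}V_j^+$, where $V_j^+$ consists of the columns with entries in $\cD_+$. The annihilator of $\cD_+$ is $J$, so $\eta_j$ factors through restriction to $\be_{j-1}+J^{j-1}$. The group $U_{j-1}$ is transitive on this set, with stabilizer $U_{j-1}\cap P_{j-1}$. Its subgroup $Y\simeq J^{j-1}$, of matrices differing from $1$ only in the last row, is simply transitive. Frobenius reciprocity gives a functional $\eta_{j-1}$ on the fibre at $\be_{j-1}$, with the required equivariance, such that
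\begin{equation}\label{root}
\eta_j(w\xi)=\int_Y\psi(\Trd\be_{j-1}yw)\,\eta_{j-1}(y\xi)\,dy\qquad(w\in V_j,\ \xi\in\pi).
\end{equation}
The integrand has compact support. At the end, $\eta_1$ is a non-zero Whittaker functional.

By Fourier inversion in \eqref{root}, the vanishing of $\eta_j$ on $P\xi$ implies that of $\eta_{j-1}$. Part 1 now follows from Lemma \ref{kirillov}.

For part 2 we show by induction that $\eta_j(p\xi_\emptyset)$, $p\in P_j$, is supported on $(U_j\cap P_j)(P_j\cap K)$. For $g\in G_{j-1}$, the number $\eta_{j-1}(g\xi_\emptyset)$ is an integral of values $W_\emptyset(p'g)$ with $p'\in P_{j-1}$. So it vanishes off $P_{j-1}K_{j-1}$, and by induction off $(U_{j-1}\cap P_{j-1})K_{j-1}$. By \eqref{root}, $\eta_j(wg\xi_\emptyset)\ne0$ forces $g\in U_{j-1}K_{j-1}$, and we may assume $g=1$. The integral \eqref{root} is then a multiple of $\int_{Y\cap K}\psi(\Trd\be_{j-1}yw)dy$. This is zero unless $w\in V_j^+(V_j\cap K)$.
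\end{proof}

\begin{lem}\label{matrix}
The vector $\xi_\emptyset$ has level $\fP^{e\cdot\sw+n}$ for every $m$.
\end{lem}
\begin{proof}
Let $m\ge2$ and $c=e\cdot\sw+n$. The group $P^\flat:=\{g\in G\mid\varepsilon'\be_ng=\varepsilon'\be_n\}$ contains $P$ and $H$. Put $K^\flat=K(\fP^c)\cap P^\flat$. By Lemma \ref{division}, $H\cap K^\flat$ fixes $\xi'_\emptyset\in\pi'$. So we can define $\varphi:P^\flat\to\pi'$, supported on $HK^\flat$, by
\[
\varphi(hx)=\eta_n(\xi_\emptyset)\,h\,\xi_\emptyset'\qquad(h\in H,\ x\in K^\flat).
\]
We claim that
\begin{equation}\label{claim}
\pr(g\xi_\emptyset)=\varphi(g)\qquad(g\in P^\flat).
\end{equation}

First, $P\cap HK^\flat=(H\cap P)(P\cap K)$. Indeed, if $hx\in P$, let $x_0$ be the identity matrix with its last row replaced by $\be_nh=\be_nx^{-1}$. Then $x_0\in H\cap K^\flat$, $hx_0^{-1}\in P$ and $x_0x\in P\cap K$. By the definition of $\xi'_\emptyset$, the restriction of $\lambda'\circ\varphi$ to $P$ is therefore supported on $(U_n\cap P)(P\cap K)$. By Lemma \ref{exchange} it equals $p\mapsto\eta_n(p\xi_\emptyset)$. Since $P'\subset H\cap P$, Lemma \ref{kirillov} for $\pi'$ gives \eqref{claim} on $P$, and hence on $HP$.

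Next, $HP$ is dense in $P^\flat$. For $g$ in a dense subset, the $\varepsilon'$-rows of the upper left block of size $n-1$ are linearly independent over $\cD_0$. Then some $p\in P$ has the same $\varepsilon'$-rows as $g$, and $gp^{-1}\in H$. Both sides of \eqref{claim} are locally constant, so the claim follows.

By \eqref{claim} we have $\eta_n(p(x\xi_\emptyset-\xi_\emptyset))=0$ for $p\in P$ and $x\in K^\flat$. So $K^\flat$ fixes $\xi_\emptyset$, by Lemma \ref{exchange}. This group contains the elements of $\bar V(c)$ with $y=\varepsilon y$. By (C) and Lemma \ref{kirillov}, $\xi_\emptyset$ is an eigenvector of $\iota(\cO^\times)$, because conjugation by this group preserves $W_\emptyset$. Conjugating by $\iota(h)$ for permutation matrices $h\in\cO^\times$, we see that all of $\bar V(c)$ fixes $\xi_\emptyset$.
\end{proof}

\subsection{Lowering the level}
Since $\bE(x)\xi_{\beta\cup\{x\}}=\xi_\beta$, the next lemma completes the proof of Theorem \ref{level}.

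\begin{lem}
Let $\xi\in\pi$ be $K_{n-1}$-fixed and let $x\ne0$. If $\bar V(c+1)$ fixes $\bE(x)\xi$, then $\bar V(c)$ fixes $\xi$.
\end{lem}
\begin{proof}
Translate $\bE(x)\xi$ by $\varpi1_{n-1}$ and divide by the coefficient of $M=\varpi^{-1}\Lambda$. We obtain a $\bar V(c)$-fixed vector of the form
\[
\xi+\sum_hC_h\pi(h)\xi,\qquad h\in R_{n-1}\cap G_{n-1},\quad\ord h>0 .
\]
We use Whittaker functions for the lower triangular group, restricted to $G_{n-1}$. By Lemma \ref{kirillov} and the analogue of \eqref{V}, a vector is $\bar V(c)$-fixed if and only if its function vanishes on
\[
\Omega:=\{g\in G_{n-1}\mid g^{-1}\,{}^t\be_{n-1}\notin\bar V(c)^\perp\}.
\]
The dual lattice $\bar V(c)^\perp$ is a left $R_{n-1}$-module, so $\Omega h\subset\Omega$.

Let $\bar W$ be the function of $\xi$. As in Section 3, smoothness and $K_{n-1}$-invariance bound $\ord$ on its support, now from above. On $\Omega$ we have $\bar W(g)=-\sum_hC_h\bar W(gh)$. A point of $\Omega$ in the support with maximal $\ord g$ would contradict this equation. Hence $\bar W$ vanishes on $\Omega$.
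\end{proof}

\section{Construction of the lifts}
To lift all cusp forms of a given level we must also deal with oldforms. We keep the local notation for one more statement.

\begin{prop}\label{old}
Let $c\ge1$ and let $\varphi\in\sigma$ have level $\fp^c$. For a partition $\mu$ with fewer than $n$ parts, let $\varphi(\mu)$ be the value of $\delta_B^{-1/2}W_\varphi$ at the diagonal element of $P$ of type $\mu$. Then $\pi$ contains a vector of level $\fp^c\cO$ whose Whittaker function on $P$ is given by
\[
t\mapsto\delta_B(t)^{1/2}\sum_\mu K_{L(t),\mu}\,\varphi(\mu).
\]
\end{prop}
\begin{proof}
Let $\alpha=\{\alpha_1,\dots,\alpha_r\}\subset\beta_v$. For the algebra $k_v$, Theorem \ref{level} shows that $\xi_\alpha$ is the newform of $\sigma$. By Reeder \cite{Re}, the vectors of level $\fp^c$ are spanned by its images under products of at most $c-a$ coefficients of $\bE(x)$. Using \eqref{schur} and (d), we get
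\[
\sum_\mu\varphi(\mu)s_\mu(z_1,\dots,z_{n-1})=\frac{p(z_1,\dots,z_{n-1})}{\prod_{l,i}(1-\alpha_lz_i)},
\]
where $p$ is a symmetric polynomial of degree at most $c-a$ in each variable.

Now take the $(n-1)m$ variables $z$ belonging to $\cD$. By Weyl's character formula,
\[
s_\mu(z)=\sum_{|I|=n-1}s_\mu(z_I)\prod_{i\in I,\,j\notin I}\frac{z_i}{z_i-z_j}.
\]
Hence $\sum_\mu\varphi(\mu)s_\mu(z)=\tilde p(z)\prod_l\bH(\alpha_l)$, where
\[
\tilde p(z)=\sum_{|I|=n-1}p(z_I)\prod_{j\notin I}\Big(\prod_{l=1}^r(1-\alpha_lz_j)\prod_{i\in I}\frac{z_i}{z_i-z_j}\Big).
\]
This function is symmetric and its denominator divides the Vandermonde determinant, so it is a polynomial. Its degree in each variable is at most $\max(c-a,\,r-n+1)$. This maximum is $c-a$, because $c\ge1$ and $r=n$ holds only when $a=0$.

By \eqref{schur}, the required vector is $\tilde p(z)\xi_\alpha$. It is a combination of images of $\xi_\alpha$ under products of at most $c-a$ coefficients of $\bE(x)$. These coefficients involve only $\Lambda\subset M\subset\varpi^{-1}\Lambda$. So each of them preserves $P\cap K$-invariance and raises the exponent of the level by at most one. By Theorem \ref{level}, the exponent for $\xi_\alpha$ is $e\cdot\sw+n-r\le ea$. Finally $ea+c-a\le ec$.
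\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By linearity of \eqref{Af}, it suffices to construct $F_f$ for a factorizable $f$ in a primitive $\sigma$. At a finite $v\nmid\fc$, the multiset $\beta_v$ is the Satake parameter of $\sigma_v$, and we take the vector $\xi_{\beta_v}$. It is fixed by $R_v^\times$, by Theorem \ref{level}. Its coefficients are $\sum_\mu K_{L_v,\mu}s_\mu(\beta_v)$. Here $s_\mu(\beta_v)$ is $\omega(\fp_v)^{\mu_n}$ times the normalized local coefficient of $f$ at $(\fp_v^{\mu_1-\mu_2},\dots,\fp_v^{\mu_{n-1}-\mu_n})$, by Proposition \ref{GT} for the algebra $k_v$. At $v\mid\fc$ we take the vector of Proposition \ref{old}. At infinity we take the vector with Whittaker function $W_\infty$.

The tensor product of these vectors is a cusp form in $\pi(\sigma)$ of level $\fc\cO$. By Lemma \ref{kirillov}, a suitable multiple of it satisfies \eqref{coeff} with $A=A_f$. Since $W_\infty$ does not depend on $\sigma$, these forms can be added. Uniqueness was noted in Section \ref{forms}.

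Given integral ideals $\fm_1,\dots,\fm_{n-1}$, let $\mu_v$ be the corresponding partitions with $\mu_{v,n}=0$. Let $L$ be the chain with $L_{i,v}=\diag(\varpi^{\mu_{v,i}},1,\dots,1)\cO_v$. By (d) we have $A_f(L)=c_f(\fm_1,\dots,\fm_{n-1})$. So every Fourier coefficient of $f$ is a Fourier coefficient of $F_f$, and the lifting is injective.
\end{proof}

\section{The automorphic representations generated by the lifts}
\subsection{CAP representations}
\begin{proof}[Proof of Theorem \ref{main2}]
Put $F_\sigma=\xi_\infty\otimes\bigotimes_{v<\infty}\xi_{\beta_v}$. Part 1 follows from Lemma \ref{kirillov}, Propositions \ref{GT} and \ref{occur}, and Theorem \ref{level}.

Where $D$ splits, $\pi(\sigma)_v=\Speh(\sigma_v,d)$. This is the Langlands quotient of $\sigma_v\nu^{(d-1)/2}\times\dots\times\sigma_v\nu^{(1-d)/2}$, and it is non-tempered because $d\ge2$. This proves part 2.

By (B), any cuspidal representation of $G(\A)$ is the transfer of a unique $\Speh(\rho,s_\rho)$, and $s_\rho\mid d$. If it is CAP, then $s_\rho>1$ by the classification theorem of Jacquet and Shalika \cite{JS}. For prime $d$ we get $s_\rho=d$, so $\rho$ is a primitive representation of $\GL_n(\A)$.
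\end{proof}

\begin{thm}\label{levelone}
Let $d$ be prime. Consider the span of the forms in CAP representations of $G(\A)$ which are fixed by $K$ and by a given maximal compact subgroup of $G(k_\infty)$. A basis is formed by the $F_\sigma$ with spherical $\xi_\infty$, where $\sigma$ runs over the cuspidal representations of $\GL_n(\A)$ with the following properties.
\begin{enumerate}
\item Where $D$ splits, $\sigma_v$ is spherical.
\item At a finite ramified place, $\sigma_v$ is a product of representations $\St(\chi,\ell)$ with $\chi$ unramified and $\ell\le d$.
\item At a real ramified place, $\sigma_v$ is a product of characters and of twists of the discrete series of weight two.
\item At some ramified place, one of these factors is a representation of $\GL_\ell$ with $\ell<d$.
\end{enumerate}
\end{thm}
\begin{proof}
At a finite place, $\pi(\sigma)_v$ is spherical if and only if $c_v=0$. By \eqref{beta} this is condition 1 or 2. At a split archimedean place, $\Speh(\sigma_v,d)$ is spherical if and only if $\sigma_v$ is.

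At a real ramified place we have $d=2$, and we use \cite[Theorem 13.8]{BR}. A character factor of $\sigma_v$ contributes a character of ${\mathbb H}^\times$. A discrete series factor contributes the Langlands quotient of $\tau\nu^{1/2}\times\tau\nu^{-1/2}$, where $\tau$ is its transfer to ${\mathbb H}^\times$. This is spherical exactly when $\dim\tau=1$, that is, in weight two.

Condition 4 says that $\sigma$ does not itself transfer, which for prime $d$ means that it is primitive. The theorem now follows from Theorem \ref{main2}, multiplicity one, and the uniqueness of spherical vectors.
\end{proof}

\subsection{Examples}
Let $D$ be a quaternion algebra over $\Q$.

\begin{rem}
Let $n=2$. At a split prime $p$, a chain with elementary divisors $p^i,p^j$, $i\ge j$, has $S_L=\sum_{l=0}^jp^ls_{(i+j-l,l)}$. Thus for $0\ne x\in\cO$ formula \eqref{Af} reads
\[
A_f(x\cO,\cO)=\sum_t t\,\omega(t)\,c_f(|\Nrd x|/t^2).
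\]
Here $t$ runs over the positive integers prime to the level and the discriminant such that $x\in t\cO$.

Suppose that the discriminant is two, and that $f$ is a newform for $\Gamma_0(2)$ with Atkin--Lehner sign $\epsilon$. Then $\beta_2=\{-\epsilon/\sqrt2,-\epsilon\sqrt2\}$ and $c_2=0$. A chain with $\len(L_2/L_1)=u$ at $2$ has $S_L(\beta_2)=(-\epsilon)^u2^{-u/2}(2^{u+1}-1)$. Up to normalization, $F_\sigma$ is the lift of \cite{MNP}.
\end{rem}

\begin{rem}
Let $n=3$, and let $p$ be a split prime not dividing the level. The chain $(p\cO,p\cO,\cO)$ has $S_L=s_{(2,2)}+p\,s_{(2,1,1)}$. Hence
\[
A_f(p\cO,p\cO,\cO)=c_f(1,p^2)+p\,\omega(p)\,c_f(p,1).
\]
\end{rem}

\begin{rem}
Maass forms do not always suffice in Theorem \ref{levelone}. Let $D$ have discriminant $30$, and let $\sigma$ come from the holomorphic newform of weight two and level $15$. Then $F_\sigma$ is a Maass cusp form of level one on hyperbolic $5$-space, with archimedean component $\nu^{1/2}\times\nu^{-1/2}$. Its Laplace eigenvalue is $3$, while the tempered spectrum begins at $4$. So, unlike the lifts in \cite{MNP}, it is non-tempered at infinity.
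\end{rem}

\begin{thebibliography}{99}
\bibitem{AKY} H. Atobe, S. Kondo and S. Yasuda, Local newforms for the general linear groups over a non-archimedean local field, Forum Math. Pi 10 (2022).
\bibitem{Ba1} A. I. Badulescu, Jacquet--Langlands et unitarisabilit\'e, J. Inst. Math. Jussieu 6 (2007).
\bibitem{Ba2} A. I. Badulescu, Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations, with an appendix by N. Grbac, Invent. Math. 172 (2008).
\bibitem{BR} A. I. Badulescu and D. Renard, Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence, Compos. Math. 146 (2010).
\bibitem{BZ} I. N. Bernstein and A. V. Zelevinsky, Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field, Russian Math. Surveys 31 (1976).
\bibitem{Ca} Y. Cai, Quaternionic Speh representations, arXiv:2112.06208.
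\bibitem{CFGK} Y. Cai, S. Friedberg, D. Ginzburg and E. Kaplan, Doubling constructions and tensor product $L$-functions: the linear case, Invent. Math. 217 (2019).
\bibitem{GJ} R. Godement and H. Jacquet, Zeta functions of simple algebras, Lecture Notes in Math. 260, Springer, 1972.
\bibitem{Gr} H. Grobner, Automorphic forms, cohomology and CAP representations. The case $\GL_2$ over a definite quaternion algebra, J. Ramanujan Math. Soc. 28 (2013).
\bibitem{Hu} P. Humphries, Test vectors for non-archimedean Godement--Jacquet zeta integrals, Bull. Lond. Math. Soc. 53 (2021).
\bibitem{Ja} H. Jacquet, Archimedean Rankin--Selberg integrals, Contemp. Math. 489 (2009).
\bibitem{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, Conducteur des repr\'esentations du groupe lin\'eaire, Math. Ann. 256 (1981).
\bibitem{JS} H. Jacquet and J. Shalika, On Euler products and the classification of automorphic forms II, Amer. J. Math. 103 (1981).
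\bibitem{KV} J. A. C. Kolk and V. S. Varadarajan, On the transverse symbol of vectorial distributions and some applications to harmonic analysis, Indag. Math. 7 (1996).
\bibitem{LM} E. Lapid and Z. Mao, Local Rankin--Selberg integrals for Speh representations, Compos. Math. 156 (2020).
\bibitem{Mat} N. Matringe, Essential Whittaker functions for $\GL(n)$, Doc. Math. 18 (2013).
\bibitem{Miy} M. Miyauchi, Whittaker functions associated to newforms for $\GL(n)$ over $p$-adic fields, J. Math. Soc. Japan 66 (2014).
\bibitem{MNP} M. Muto, H. Narita and A. Pitale, Lifting to $\GL(2)$ over a division quaternion algebra and an explicit construction of CAP representations, arXiv:1405.4770.
\bibitem{NPW} H. Narita, A. Pitale and S. Wagh, An explicit lifting construction of CAP forms on ${\rm O}(1,5)$, arXiv:2203.04853.
\bibitem{OC} N. O'Connell, Interacting diffusions on positive definite matrices, arXiv:1910.03389.
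\bibitem{PS} I. I. Piatetski-Shapiro, On the Saito--Kurokawa lifting, Invent. Math. 71 (1983).
\bibitem{Re} M. Reeder, Old forms on $\GL_n$, Amer. J. Math. 113 (1991).
\bibitem{Sak} Y. Sakellaridis, A Casselman--Shalika formula for the Shalika model of $\GL_n$, arXiv:math/0606129.
\bibitem{Sat} I. Satake, Theory of spherical functions on reductive algebraic groups over $p$-adic fields, Publ. Math. IH\'ES 18 (1963).
\bibitem{Sh} J. Shalika, The multiplicity one theorem for $\GL_n$, Ann. of Math. 100 (1974).
\bibitem{Ta} M. Tadi\'c, Classification of unitary representations in irreducible representations of general linear group (non-archimedean case), Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem{Un} Unramified $(k,c)$-functions: a generating function approach, preprint, arXiv:2612.48162.
\bibitem{Wa} S. Wagh, Maass space for lifting to $\GL(2)$ over a division quaternion algebra, arXiv:1810.11004.
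\bibitem{Ze} E. Zelingher, On a Casselman--Shalika type formula for unramified Speh representations, arXiv:2407.07774.
\end{thebibliography}
\end{document}
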